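\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\HT}{\mathcal{H}}
\newcommand{\HF}[1]{\mathcal{H}^{#1}_{FIO}}
\newcommand{\Hp}{\mathcal{H}^{p}_{FIO}(\Rn)}
\newcommand{\Hps}{\mathcal{H}^{s,p}_{FIO}(\Rn)}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\w}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
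\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp bounds for rough pseudodifferential operators]{Sharp bounds for rough pseudodifferential operators on Hardy spaces for Fourier integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much spatial regularity a symbol needs for its pseudodifferential operator to act on the Sobolev spaces $\Hps$ over the Hardy spaces for Fourier integral operators. For $1\leq p\leq\infty$, there is an $s$ such that all symbols in $C^{r}_{*}S^{0}_{1,1/2}$ give bounded operators on $\Hps$ if and only if $r>n|\frac1p-\frac12|$, and we identify all such $s$. The best sufficient condition available so far was $r>2(n-1)|\frac1p-\frac12|$. For each class $C^{r}_{*}S^{m}_{1,\delta}$ with $0\leq\delta<1$ and each $p$, we decide for all pairs $(s,t)$, with at most one exception, whether the operators map $\HF{s+m,p}(\Rn)$ to $\HF{t,p}(\Rn)$.
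\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
For $n\geq2$ and $1\leq p\leq\infty$, write
\[
s(p):=\frac{n-1}{2}\Big|\frac1p-\frac12\Big|\qquad\text{and}\qquad\kappa(p):=n\Big|\frac1p-\frac12\Big|.
\]
By the theorem of Seeger, Sogge and Stein \cite{SSS}, a compactly supported Fourier integral operator of order zero, associated with a canonical graph, loses at most $2s(p)$ derivatives on $L^{p}(\Rn)$. Wave propagators do lose this much. The Hardy spaces for Fourier integral operators $\Hp$ were constructed by Smith \cite{Smith98a} for $p=1$, and by Hassell, Portal and Rozendaal \cite{HPR} for all $p$. On them such operators are bounded, and the loss shows up only in the embeddings
\[
W^{s(p),p}(\Rn)\subseteq\Hp\subseteq W^{-s(p),p}(\Rn)\qquad(1<p<\infty).
\]

On an invariant space one can iterate. Hassell and Rozendaal \cite{HR} used this to transfer the parametrix method of \cite{Smith98b} to $p\neq2$, and they obtained the optimal fixed-time $L^{p}$ estimates for wave equations with $C^{1,1}$ coefficients when $2s(p)<1$. The method splits the equation into a smooth part and a remainder, whose symbol lies in a class $C^{r}_{*}S^{m}_{1,1/2}$ with finitely many spatial derivatives. All the restrictions on the exponents in \cite{HR} come from this remainder. It is therefore of interest to know exactly when such symbols give bounded operators on the Sobolev spaces $\Hps=\lb D\rb^{-s}\Hp$. On $L^{p}(\Rn)$, any $r>0$ will do \cite{Bourdaud,Marschall}.

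The first result on this question is due to Rozendaal \cite{RozI}, who proved that $a(x,D)$ is bounded on $\Hp$ for all $1<p<\infty$ if $a\in C^{r}_{*}S^{0}_{1,1/2}$ with $r>n-1$. In \cite{RozII} he interpolated this with the $L^{2}$ theory and obtained boundedness on $\Hps$ for
\begin{equation}\label{eq:known}
r>4s(p)\qquad\text{and}\qquad-\tfrac r2+s(p)<s<r-s(p).
\end{equation}
For $r\leq4s(p)$ his estimate loses $2s(p)-\frac r2+\veps$ derivatives. Liu, Rozendaal and Song \cite[Theorem 1.2]{LRS} extended these bounds to $p=1$ and $p=\infty$. To our knowledge they have not been improved since, and they are the bounds used in the recent work of Rozendaal and Schippa \cite{RS} on local smoothing. We know of no earlier result on the necessity of any lower bound for $r$.

\subsection{Main results}
We replace \eqref{eq:known} by a condition which is both necessary and sufficient. The spaces and the symbol classes are defined in Section \ref{sec:prelim}.

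\begin{theorem}\label{thm:intro}
Let $r>0$, $p\in(1,\infty)$ and $s\in\R$. Then
\[
a(x,D):\Hps\to\Hps
\]
is bounded for every $a\in C^{r}_{*}S^{0}_{1,1/2}$ if and only if $r>\kappa(p)$ and
\begin{equation}\label{eq:range}
\begin{cases}
-\frac r2+s(p)<s<r\ \text{ and }\ s\geq-r+3s(p)&\text{if }p\leq2,\\[2pt]
-\frac r2<s<r-s(p)\ \text{ and }\ s\leq\frac{3r}{2}-3s(p)&\text{if }p>2.
\end{cases}
\end{equation}
The same holds for $p=1$ and $p=\infty$, except that for $r>n-1$ one has to add the endpoint $s=-\frac r2+s(1)$, respectively $s=r-s(\infty)$.
\end{theorem}

If $r>\kappa(p)$, then \eqref{eq:range} is satisfied by $s=r/2$ for $p\leq2$, and by $s=0$ for $p>2$. So the true threshold for $r$ is $n|\frac1p-\frac12|$, whereas \eqref{eq:known} requires $2(n-1)|\frac1p-\frac12|$. For $p\neq2$, this lowers the threshold in every dimension $n\geq3$, and it shows that the known one is optimal for $n=2$. In all dimensions, the interval for $s$ in \eqref{eq:known} is extended by $s(p)$. The case $s=0$ gives the optimal form of \cite[Theorem 1.1]{RozI}.

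\begin{corollary}\label{cor:intro}
Let $r>0$ and $p\in[1,\infty]$. Then $a(x,D)$ is bounded on $\Hp$ for every $a\in C^{r}_{*}S^{0}_{1,1/2}$ if and only if $r>\kappa(p)$ and, in case $p<2$, also $r\geq3s(p)$. In particular, this holds for all $p\in(1,\infty)$ if and only if
\[
r\geq\max\Big(\frac n2,\frac{3(n-1)}{4}\Big).
\]
\end{corollary}

Both statements follow from Theorems \ref{thm:suff} and \ref{thm:nec}, which concern boundedness from $\HF{s+m,p}(\Rn)$ to $\HF{t,p}(\Rn)$ for the classes $C^{r}_{*}S^{m}_{1,\delta}$, with $r>0$, $0\leq\delta<1$ and $1\leq p\leq\infty$ arbitrary. For given $n$, $r$, $\delta$ and $p$, these theorems leave at most one pair $(s,t)$ undecided. There is no such pair if $n=2$, nor in the situation of Theorem \ref{thm:intro}. For multiplication by $C^{r}_{*}(\Rn)$ functions, the condition $r>2s(p)$ from \cite{RozII,LRS} is replaced by $r\geq\kappa(p)/2$; see Corollary \ref{cor:mult}.

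\subsection{Overview of the proof}
The basic operation is to multiply a function of frequency $\lambda$ by a bounded function of frequency $N\lambda^{1/2}$, where $1\leq N\leq\lambda^{1/2}$. This couples $N^{n-1}$ sectors of the dyadic-parabolic decomposition. In \cite{RozI} their contributions are added using the triangle inequality, which explains the condition $r>n-1$.

We use orthogonality instead, starting from $p=1$. A molecule in $\HF{1}(\Rn)$ has frequencies $\lambda\gtrsim\tau^{-2}$, and it occupies a region
\[
\{(x,\w)\in\Rn\times S^{n-1}\mid|x_{1}|\lesssim\tau^{2},\ |x'|\lesssim\tau,\ |\w-e_{1}|\lesssim\tau\}.
\]
The multiplication widens the set of directions by a factor $N$. It does not move the function in space, but the wave packets are now tilted, so the region also becomes $N$ times as thick in the $x_{1}$ direction. Its width in $x'$ does not change. Thus the volume grows by $N^{n}$, and an $L^{2}$ estimate followed by the Cauchy--Schwarz inequality costs only $N^{n/2}$. Interpolation and duality turn this into $N^{\kappa(p)}$. To find the exact range of $s$ we also need a sharp bound for two high frequencies that combine to a lower one. Its exponent changes when the output frequency is the square root of the input frequency, and this produces the terms $3s(p)$ in \eqref{eq:range}.

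For the main lower bound we multiply a single wave packet by a sum of bumps with random signs. The same packet is extremal for every $N$, which rules out the endpoint $r=\kappa(p)$.

Several of the tools are borrowed. Molecules for $\HF{1}(\Rn)$ come from \cite{Smith98a,HPR}. The use of an $L^{2}$ bound on an enlargement of the support of an atom is standard; compare \cite{SSS}, or the change of aperture in tent spaces \cite{Auscher}. We follow \cite{RozI} in reducing to the elementary symbols of Coifman and Meyer \cite{CM} and in splitting their coefficients dyadically. Our interpolation step is a dyadic version of the interpolation of symbol regularity in \cite{RozII}.

\subsection{Organization of this article}
Section \ref{sec:prelim} contains what we need about the function spaces, molecules and symbols. The main estimates are proved in Section \ref{sec:model}, for model operators. In Section \ref{sec:suff} we sum them to obtain sufficient conditions for boundedness. Section \ref{sec:nec} contains the counterexamples, and the proofs of Theorem \ref{thm:intro} and Corollary \ref{cor:intro}.

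\subsection{Notation}
The dimension $n\geq2$ is fixed, and $\Z_{+}=\{0,1,2,\ldots\}$. We split vectors and multi-indices as $x=(x_{1},x')$, and $e_{1}=(1,0,\ldots,0)$. As usual, $\lb\xi\rb=(1+|\xi|^{2})^{1/2}$, $\hat\xi=\xi/|\xi|$, $\wh f(\xi)=\int e^{-ix\cdot\xi}f(x)\ud x$ and $\lb f,g\rb=\int f\overline g$. The exponent conjugate to $p$ is $p'$. We often omit $\Rn$ from the names of function spaces. Constants implicit in $\lesssim$, $\gtrsim$ and $\eqsim$ may depend on $n$, on the exponents, and on the fixed auxiliary functions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hardy spaces for Fourier integral operators}
Fix a real radial $\Phi\in C^{\infty}_{c}(\Rn)$ with $\Phi(\xi)=1$ for $|\xi|\leq2$ and $\Phi(\xi)=0$ for $|\xi|\geq4$. Put $\psi_{0}:=\Phi(4\,\cdot)$ and $\psi_{k}:=\psi_{0}(2^{-k}\cdot)-\psi_{0}(2^{1-k}\cdot)$ for $k\geq1$. Then $\sum_{k}\psi_{k}=1$, and $2^{k-2}\leq|\xi|\leq2^{k}$ on $\supp\psi_{k}$ if $k\geq1$.

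Let $\ph,\Psi\in C^{\infty}_{c}(\Rn)$ be radial and non-negative, with $\ph$ supported in the unit ball and equal to $1$ near $0$, with $\Psi$ supported in $\{\frac12\leq|\xi|\leq2\}$, and with $\int_{0}^{\infty}\Psi(\sigma\xi)^{2}\frac{\ud\sigma}{\sigma}=1$ for $\xi\neq0$. For $\w\in S^{n-1}$ and $\sigma>0$, define
\[
\Psi_{\w,\sigma}(\xi):=c_{\sigma}\Psi(\sigma\xi)\ph\Big(\frac{\hat\xi-\w}{\sqrt\sigma}\Big),\qquad\ph_{\w}:=\int_{0}^{4}\Psi_{\w,\sigma}\frac{\ud\sigma}{\sigma},
\]
where $c_{\sigma}^{-2}=\int_{S^{n-1}}\ph(\sigma^{-1/2}(e_{1}-\nu))^{2}\ud\nu$. The function $\ph_{\w}$ is supported where $|\xi|\geq\frac18$ and $|\hat\xi-\w|\leq2|\xi|^{-1/2}$. For $\alpha\in\Z_{+}^{n}$, $\beta\in\Z_{+}$ and $0<\sigma<1$, one has
\begin{equation}\label{eq:derivs}
|(\w\cdot\nabla)^{\beta}\partial^{\alpha}\Psi_{\w,\sigma}(\xi)|\lesssim\sigma^{-\frac{n-1}{4}+\frac{|\alpha|}{2}+\beta},\qquad
|(\w\cdot\nabla)^{\beta}\partial^{\alpha}\ph_{\w}(\xi)|\lesssim|\xi|^{\frac{n-1}{4}-\frac{|\alpha|}{2}-\beta};
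\end{equation}
see \cite[Lemma 4.1]{HPR} and \cite[Section 2.1]{RozI}. Since $c_{\sigma}\eqsim\sigma^{-(n-1)/4}$ for $\sigma\leq4$, it also follows from the definition that
\begin{equation}\label{eq:lower}
\ph_{\hat\xi}(\xi)\eqsim|\xi|^{\frac{n-1}{4}}\qquad\text{and}\qquad\int_{S^{n-1}}\ph_{\w}(\xi)^{2}\ud\w\eqsim1\qquad(|\xi|\geq1).
\end{equation}
Write $\theta_{l,\w}:=\psi_{l}\ph_{\w}$, and let $K_{l,\w}$ be the convolution kernel of $\theta_{l,\w}(D)$. Integration by parts and \eqref{eq:derivs} give, for every $M\geq0$,
\begin{equation}\label{eq:kernel}
|K_{l,\w}(x)|\lesssim2^{l\frac{3n+1}{4}}\big(1+2^{l}|\w\cdot x|+2^{l/2}|x|\big)^{-M}.
\end{equation}
In particular, $\|K_{l,\w}\|_{L^{1}}\lesssim2^{l(n-1)/4}$ and $\|K_{l,\w}\|_{L^{2}}^{2}\lesssim2^{ln}$.

Let $\HT^{p}$ denote $L^{p}$ if $1<p<\infty$, the local Hardy space if $p=1$, and $\mathrm{bmo}$ if $p=\infty$. Put $\HT^{s,p}:=\lb D\rb^{-s}\HT^{p}$.

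\begin{definition}
For $1\leq p<\infty$, the space $\Hp$ consists of the $f\in\Sw'(\Rn)$ for which
\[
\|f\|_{\HF{p}}:=\|\Phi(D)f\|_{L^{p}}+\Big(\int_{S^{n-1}}\|\ph_{\w}(D)f\|_{\HT^{p}}^{p}\ud\w\Big)^{1/p}
\]
is finite. The space $\HF{\infty}(\Rn)$ is the dual of $\HF{1}(\Rn)$. For $1\leq p\leq\infty$ and $s\in\R$, set $\Hps:=\lb D\rb^{-s}\Hp$.
\end{definition}

By \cite{Roz21,FLRS}, these are the spaces of \cite{HPR}. We shall use the following facts from \cite[Propositions 6.6--6.8 and Theorem 7.4]{HPR}. For $p<\infty$, the Schwartz functions are dense in $\HF{s,p}$, and the dual of this space is $\HF{-s,p'}$. One has $\HF{2}=L^{2}$, and $[L^{2},\HF{1}]_{2/p-1}=\HF{p}$ for $1<p<2$. Finally,
\begin{equation}\label{eq:Sobolev}
\HT^{s(p),p}\subseteq\HF{p}\subseteq\HT^{-s(p),p}\qquad(1\leq p\leq\infty).
\end{equation}
For $1\leq p<\infty$, the identity $\HT^{s,p}=F^{s}_{p,2}$ from \cite[Section 2.5]{Triebel} shows that
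\begin{equation}\label{eq:LP}
\|f\|_{\HF{s,p}}\eqsim\|\Phi(D)f\|_{L^{p}}+\Big\|\Big(\sum_{l=0}^{\infty}4^{ls}|\theta_{l,\w}(D)f(x)|^{2}\Big)^{1/2}\Big\|_{L^{p}(\mathrm{d}x\,\mathrm{d}\w)}
\end{equation}
for all $f\in\Sw'$. The right-hand side is invariant under rigid motions of $\Rn$.

Here are three consequences of \eqref{eq:LP}. For a single summand, the last one is contained in \cite[Proposition 6.4]{FLRS}.

\begin{lemma}\label{lem:basic}
Let $p\in[1,\infty]$ and $s\in\R$.
\begin{enumerate}
\item\label{it:Fatou} If $f_{i}\to f$ in $\Sw'$, then $\|f\|_{\HF{s,p}}\lesssim\liminf_{i}\|f_{i}\|_{\HF{s,p}}$.
\item\label{it:norming} Let $p<\infty$ and $K\in\Z_{+}$, and let $h\in\Sw$ have Fourier support in $\{|\xi|\leq2^{K}\}$. Then there is a $g\in\Sw$ with Fourier support in $\{|\xi|\leq2^{K+2}\}$ such that $\|g\|_{\HF{-s,p'}}\leq1$ and $\|h\|_{\HF{s,p}}\lesssim|\lb h,g\rb|$.
\item\label{it:Knapp} Let $p\leq2$. Suppose that $f_{k}\in\Sw$ has Fourier support in $\{2^{k-1}\leq|\xi|\leq2^{k+1},\ |\hat\xi-e_{1}|\leq2^{3-k/2}\}$, for $k$ in a finite subset of $\Z_{+}$. Then
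\[
\Big\|\sum_{k}f_{k}\Big\|_{\HF{s,p}}^{p}\lesssim\sum_{k}2^{kp(s-s(p))}\|f_{k}\|_{L^{p}}^{p}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part \eqref{it:Fatou} follows from \eqref{eq:LP} and Fatou's lemma if $p<\infty$, and from duality if $p=\infty$.

In \eqref{it:norming}, only $l\leq K+2$ contribute to \eqref{eq:LP} for $h$. Choose compactly supported $G\in L^{p'}(\Rn)$ and $(G_{l})_{l\leq K+2}\in L^{p'}(\Rn\times S^{n-1};\ell^{2})$, of norm at most $1$, that norm the two terms in \eqref{eq:LP} up to a factor $2$. Let
\[
g:=\Phi(D)G+\sum_{l\leq K+2}2^{ls}\int_{S^{n-1}}\theta_{l,\w}(D)G_{l}(\cdot,\w)\ud\w.
\]
Then $\wh g\in C^{\infty}_{c}$ has the required support, and $\|h\|_{\HF{s,p}}\lesssim|\lb h,g\rb|$. By H\"older's inequality and \eqref{eq:LP}, $|\lb f,g\rb|\lesssim\|f\|_{\HF{s,p}}$ for all $f$. Hence $\|g\|_{\HF{-s,p'}}\lesssim1$, and we may normalize.

In \eqref{it:Knapp}, $\theta_{l,\w}(D)f_{k}$ vanishes unless $|l-k|\leq3$ and $\w$ lies in a cap of measure $O(2^{-k(n-1)/2})$. Its $L^{p}$ norm is $O(2^{k(n-1)/4}\|f_{k}\|_{L^{p}})$. Now use \eqref{eq:LP}, the inclusion $\ell^{p}\subseteq\ell^{2}$, and the identity $\frac{n-1}{4}-\frac{n-1}{2p}=-s(p)$.
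\end{proof}

\subsection{Molecules}
For $\tau_{1},\tau_{2}>0$ we use the weighted norm
\begin{equation}\label{eq:weighted}
\|h\|_{\tau_{1},\tau_{2}}:=\Big\|\Big(1+\frac{|x_{1}|}{\tau_{1}}+\frac{|x'|}{\tau_{2}}\Big)^{n}h\Big\|_{L^{2}}\eqsim\sum_{|\alpha|\leq n}\tau_{1}^{-\alpha_{1}}\tau_{2}^{-|\alpha'|}\|\partial^{\alpha}\wh h\|_{L^{2}}.
\end{equation}
Let $C_{0}\geq2$ be a sufficiently large constant. A \emph{molecule of size} $\tau\in(0,1]$ is a function $f$ such that $\|f\|_{\tau^{2},\tau}\leq\tau^{-n}$, and such that $C_{0}\lb\xi\rb\geq\tau^{-2}$ and $|\hat\xi-e_{1}|\leq C_{0}\tau$ for all nonzero $\xi\in\supp\wh f$. For $\tau=1$ the support condition is empty. The next lemma is a version of the molecular decompositions in \cite{Smith98a} and \cite[Section 8]{HPR}. We derive the exact form that we need.

\begin{lemma}\label{lem:molecule}
Every $f\in\HF{1}$ is the sum of a series $\sum_{i}c_{i}f_{i}$, convergent in $\HF{1}$, where $\sum_{i}|c_{i}|\lesssim\|f\|_{\HF{1}}$ and each $f_{i}$ is a molecule composed with a rigid motion.
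\end{lemma}
\begin{proof}
By \cite[Sections 2, 4 and 6]{HPR}, there is such a series with $f_{i}=VA_{i}$, where the $A_{i}$ are atoms of the tent space $T^{1}$ over $\Rn\times S^{n-1}$, and where $V:T^{1}\to\HF{1}$ is the bounded operator
\[
VA=\int_{0}^{e}\int_{S^{n-1}}\wt\Psi_{\w,\sigma}(D)A(\cdot,\w,\sigma)\ud\w\frac{\ud\sigma}{\sigma}.
\]
Here $\wt\Psi_{\w,\sigma}=\Psi_{\w,\sigma}$ for $\sigma<1$, while $\wt\Psi_{\w,\sigma}$ is a fixed radial test function for $1\leq\sigma\leq e$. After a rigid motion, an atom $A$ associated with a ball of radius $\tau>0$ is supported where
\[
|x_{1}|\lesssim\tau^{2},\qquad|x|\leq\tau,\qquad|\w-e_{1}|\leq\tau,\qquad\sigma\leq4\tau^{2},
\]
and its norm in $L^{2}(\mathrm{d}x\,\mathrm{d}\w\frac{\mathrm{d}\sigma}{\sigma})$ is $O(\max(\tau^{-n},\tau^{-n/2}))$. If $\tau>1$, we restrict $A$ to $\sigma\leq e$ and cut it along $O(\tau^{n})$ unit cubes in $x$. By Cauchy--Schwarz, the $L^{2}$ norms of the pieces have a bounded sum. So we may assume that $\tau\lesssim1$.

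Write $\partial_{1}=\w\cdot\nabla+(e_{1}-\w)\cdot\nabla$. For $\w$ and $\sigma$ as above, \eqref{eq:derivs} then gives
\[
\tau^{-2\alpha_{1}-|\alpha'|}|\partial^{\alpha}\wt\Psi_{\w,\sigma}(\xi)|\lesssim\sigma^{-\frac{n-1}{4}}\mathbf{1}_{\supp\wt\Psi_{\w,\sigma}}(\xi).
\]
The right-hand side is bounded in $L^{2}(\mathrm{d}\w\frac{\mathrm{d}\sigma}{\sigma})$, uniformly in $\xi$. So \eqref{eq:weighted}, the Leibniz rule and Cauchy--Schwarz yield
\[
\|VA\|_{\tau^{2},\tau}^{2}\lesssim\int_{0}^{e}\int_{S^{n-1}}\|A(\cdot,\w,\sigma)\|_{\tau^{2},\tau}^{2}\ud\w\frac{\ud\sigma}{\sigma}\lesssim\tau^{-2n}.
\]
If $\tau<\frac12$, then only $\sigma\leq4\tau^{2}<1$ occur, and the supports of the $\Psi_{\w,\sigma}$ show that $VA$ is a bounded multiple of a molecule of size $\tau$. Otherwise it is a bounded multiple of a molecule of size $1$.
\end{proof}

Let $U_{0}:=\{|\xi|\leq2\}$ and $U_{k}:=\{2^{k-3}\leq|\xi|\leq2^{k+1}\}$ for $k\geq1$. We call $(\chi_{k})_{k\geq0}\subseteq C^{\infty}_{c}(\Rn)$ \emph{admissible} if $\supp\chi_{k}\subseteq U_{k}$ and $|\nabla^{i}\chi_{k}|\leq2^{-ki}$ for $0\leq i\leq3n$. The kernel of $\chi_{k}(D)$ is then $O(2^{kn}\lb2^{k}x\rb^{-3n})$. If $\tau_{1}\leq\tau_{2}$, the Leibniz rule and the bounded overlap of the $U_{k}$ give
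\begin{equation}\label{eq:cutoff}
\sum_{2^{-k}\lesssim\tau_{1}}\|\chi_{k}(D)h\|_{\tau_{1},\tau_{2}}^{2}\lesssim\|h\|_{\tau_{1},\tau_{2}}^{2}.
\end{equation}
In particular, if $f$ is a molecule of size $\tau$ and $f_{k}:=\chi_{k}(D)f$, then
\begin{equation}\label{eq:pieces}
f_{k}=0\text{ unless }2^{k}\tau^{2}\gtrsim1,\qquad\text{and}\qquad\sum_{k}\|f_{k}\|_{\tau^{2},\tau}^{2}\lesssim\tau^{-2n}.
\end{equation}

\subsection{Rough symbols}
For $r>0$, the Zygmund space $C^{r}_{*}(\Rn)$ is defined by the norm $\|b\|_{C^{r}_{*}}:=\sup_{j\geq0}2^{jr}\|\psi_{j}(D)b\|_{L^{\infty}}$.

\begin{definition}
Let $r>0$, $m\in\R$ and $\delta\in[0,1)$. A function $a:\R^{2n}\to\C$, smooth in its second variable, belongs to $C^{r}_{*}S^{m}_{1,\delta}$ if for each $\alpha\in\Z_{+}^{n}$ one has
\[
\sup_{\eta\in\Rn}\lb\eta\rb^{|\alpha|-m}\big(\|\partial_{\eta}^{\alpha}a(\cdot,\eta)\|_{L^{\infty}}+\lb\eta\rb^{-\delta r}\|\partial_{\eta}^{\alpha}a(\cdot,\eta)\|_{C^{r}_{*}}\big)<\infty.
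\]
\end{definition}

These seminorms make $C^{r}_{*}S^{m}_{1,\delta}$ a Fr\'echet space. For $f\in\Sw$, put
\[
a(x,D)f(x):=(2\pi)^{-n}\int_{\Rn}e^{ix\cdot\eta}a(x,\eta)\wh f(\eta)\ud\eta.
\]
As in \cite{RozI}, we call $a(x,D):X\to Y$ bounded if $\|a(x,D)f\|_{Y}\lesssim\|f\|_{X}$ for all $f\in\Sw$. See Remark \ref{rem:infty} for the extension to all of $\HF{s,\infty}$.

The following decomposition goes back to \cite{CM}, and it is also used in \cite{RozI}.

\begin{lemma}\label{lem:elementary}
Every $a\in C^{r}_{*}S^{0}_{1,\delta}$ can be written as $\sum_{\beta\in\Z^{n}}d_{\beta}a^{\beta}$, where $\sum_{\beta}|d_{\beta}|$ is controlled by finitely many seminorms of $a$, and where each $a^{\beta}$ has the form
\begin{equation}\label{eq:elementary}
\sum_{k=0}^{\infty}a_{k}(x)\chi_{k}(\eta),\qquad(\chi_{k})_{k}\text{ admissible},\quad\|a_{k}\|_{L^{\infty}}\leq1,\quad\|a_{k}\|_{C^{r}_{*}}\leq2^{\delta rk}.
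\end{equation}
\end{lemma}
\begin{proof}
Take $\wt\psi_{k}\in C^{\infty}_{c}$ supported in $U_{k}$ and equal to $1$ on $\supp\psi_{k}$, with $\wt\psi_{k}=\wt\psi_{1}(2^{1-k}\cdot)$ for $k\geq1$. A Fourier expansion on $[-2^{k}\pi,2^{k}\pi]^{n}$ gives
\[
a(x,\eta)\psi_{k}(\eta)=\sum_{\beta\in\Z^{n}}c_{k,\beta}(x)e^{i2^{-k}\beta\cdot\eta}\wt\psi_{k}(\eta).
\]
Integration by parts shows that $\|c_{k,\beta}\|_{L^{\infty}}+2^{-\delta rk}\|c_{k,\beta}\|_{C^{r}_{*}}\lesssim\lb\beta\rb^{-5n}$. Moreover, the functions $c\lb\beta\rb^{-3n}e^{i2^{-k}\beta\cdot\eta}\wt\psi_{k}(\eta)$ form an admissible family for a small $c>0$. So we can let $d_{\beta}$ be a multiple of $\lb\beta\rb^{-2n}$.
\end{proof}

\section{Model operators}\label{sec:model}

This section concerns operators of the form
\begin{equation}\label{eq:model}
Tf=\sum_{(k,l)\in\Lambda}\wt\chi_{l}(D)\big(b_{k,l}\,\chi_{k}(D)f\big),
\end{equation}
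where $(\chi_{k})_{k}$ and $(\wt\chi_{l})_{l}$ are admissible, $\Lambda\subseteq\Z_{+}^{2}$ is finite, and $b_{k,l}\in L^{\infty}$. All bounds will be uniform in these data.

The adjoint $T^{*}$ has the same form, with $k$ and $l$ interchanged. If the rows and columns of $\Lambda$ have boundedly many elements, then Plancherel's theorem gives
\begin{equation}\label{eq:L2}
\|Tf\|_{L^{2}}\lesssim\max_{k,l}\|b_{k,l}\|_{L^{\infty}}\|f\|_{L^{2}}.
\end{equation}
By \eqref{eq:Sobolev}, each summand in \eqref{eq:model} factors through $L^{p}$, so $T$ is continuous on $\HF{p}$. Also, the hypotheses below are preserved when $T$ is conjugated by a rigid motion. So, by Lemma \ref{lem:molecule}, to bound $T$ on $\HF{1}$ it suffices to bound it on molecules.

The output will be estimated by the following lemma, in which $\rho^{n}RL^{n-1}$ is the volume that it occupies in $\Rn\times S^{n-1}$.

\begin{lemma}\label{lem:volume}
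Let $0<\rho\leq1$ and $0<R\leq L$. Let $g_{l}\in L^{2}$, for $l$ in a finite subset of $\Z_{+}$, and suppose that for each such $l$ one has
\[
2^{-l}\lesssim\rho R,\qquad2^{-l/2}\lesssim\min(\rho,L),\qquad\supp\wh g_{l}\subseteq U_{l},
\]
and $|\hat\xi-e_{1}|\lesssim\rho$ for all nonzero $\xi\in\supp\wh g_{l}$. Then
\[
\Big\|\sum_{l}g_{l}\Big\|_{\HF{1}}\lesssim(\rho^{n}RL^{n-1})^{1/2}\Big(\sum_{l}\|g_{l}\|_{\rho R,R}^{2}\Big)^{1/2},
\]
with a constant that depends on the constants in the hypotheses but not on $\rho$, $R$ or $L$.
\end{lemma}
\begin{proof}
We use \eqref{eq:LP}. Only $l\leq5$ contribute to the first term there. If such an $l$ occurs, then $\rho\eqsim1$, and the bound $\|g_{l}\|_{L^{1}}\lesssim(\rho R^{n})^{1/2}\|g_{l}\|_{\rho R,R}$ suffices.

Next, $\theta_{i,\w}(D)g_{l}$ vanishes unless $|i-l|\leq3$ and $\w$ belongs to a cap $\Omega$ of radius $O(\rho)$ around $e_{1}$. Put
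\[
w_{\w}(x):=\Big(1+\frac{|\w\cdot x|}{\rho R}+\frac{|x|}{L}\Big)^{n}.
\]
Then $\int_{\Omega}\int_{\Rn}w_{\w}^{-2}\ud x\ud\w\lesssim\rho^{n-1}\cdot\rho RL^{n-1}$. By Cauchy--Schwarz, it thus suffices to prove that
\begin{equation}\label{eq:orth}
\int_{\Omega}\|w_{\w}\,\theta_{i,\w}(D)g_{l}\|_{L^{2}}^{2}\ud\w\lesssim\|g_{l}\|_{\rho R,R}^{2}\qquad(|i-l|\leq3).
\end{equation}
By Plancherel's theorem, the integrand is comparable to $\sum_{X}\|X(\theta_{i,\w}\wh g_{l})\|_{L^{2}}^{2}$, where $X$ runs over the products of at most $n$ of the vector fields
\[
(\rho R)^{-1}\w\cdot\nabla,\quad L^{-1}\partial_{1},\ \ldots,\ L^{-1}\partial_{n}.
\]
For $\w\in\Omega$, each of these fields is a linear combination of $(\rho R)^{-1}\partial_{1},R^{-1}\partial_{2},\ldots,R^{-1}\partial_{n}$ with bounded coefficients. Hence, uniformly in $\w\in\Omega$,
\[
|X\wh g_{l}(\xi)|\lesssim\sum_{|\alpha|\leq n}(\rho R)^{-\alpha_{1}}R^{-|\alpha'|}|\partial^{\alpha}\wh g_{l}(\xi)|.
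\]
On the other hand, $|X\theta_{i,\w}|\lesssim2^{i(n-1)/4}$ by \eqref{eq:derivs}, because $2^{-i}\lesssim\rho R$ and $2^{-i/2}\lesssim L$. For fixed $\xi$, the set of $\w$ with $\xi\in\supp\theta_{i,\w}$ has measure $O(2^{-i(n-1)/2})$, so that $\int_{\Omega}|X\theta_{i,\w}(\xi)|^{2}\ud\w\lesssim1$. Now \eqref{eq:orth} follows from the Leibniz rule and \eqref{eq:weighted}, by integrating first in $\w$.
\end{proof}

The first proposition is the source of the exponent $\kappa(p)$.

\begin{proposition}\label{prop:diag}
Let $p\in[1,\infty]$, and let $T$ be as in \eqref{eq:model}. Suppose that for each $(k,l)\in\Lambda$ one has $|k-l|\leq5$, and that there is an $N_{k,l}\geq1$ such that
\[
\supp\wh b_{k,l}\subseteq\{|\xi|\leq N_{k,l}2^{\max(k,l)/2}\}\qquad\text{and}\qquad\|b_{k,l}\|_{L^{\infty}}\leq N_{k,l}^{-\kappa(p)}.
\]
Then $\|Tf\|_{\HF{p}}\lesssim\|f\|_{\HF{p}}$.
\end{proposition}
\begin{proof}
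First let $p=1$. Let $f$ be a molecule of size $\tau$, and put
\[
f_{k}:=\chi_{k}(D)f,\qquad g_{k,l}:=\wt\chi_{l}(D)(b_{k,l}f_{k}),\qquad\rho_{k,l}:=\min\big(1,\max(\tau,N_{k,l}2^{-k/2})\big).
\]
By \eqref{eq:pieces} we only need to consider pairs with $2^{-l/2}\eqsim2^{-k/2}\lesssim\tau$. We claim that $|\hat\xi-e_{1}|\lesssim\rho_{k,l}$ for nonzero $\xi\in\supp\wh g_{k,l}$. This is trivial if $\rho_{k,l}=1$, which includes the case $k=0$. Otherwise, write $\xi=\eta+\zeta$ with $\eta\in\supp\wh f_{k}$ and $\zeta\in\supp\wh b_{k,l}$. Then $|\hat\eta-e_{1}|\lesssim\tau$ and $|\hat\xi-\hat\eta|\leq2|\zeta|/|\eta|\lesssim N_{k,l}2^{-k/2}$, which proves the claim. Since $\rho_{k,l}\geq\tau$, \eqref{eq:cutoff} also gives
\[
\|g_{k,l}\|_{\rho_{k,l}\tau,\tau}\leq\|g_{k,l}\|_{\tau^{2},\tau}\lesssim N_{k,l}^{-n/2}\|f_{k}\|_{\tau^{2},\tau}.
\]

We treat the pairs with $\rho_{k,l}=\tau$ together. By Lemma \ref{lem:volume} with $\rho=R=L=\tau$, and by \eqref{eq:pieces},
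\[
\Big\|\sum_{\rho_{k,l}=\tau}g_{k,l}\Big\|_{\HF{1}}\lesssim\tau^{n}\Big(\sum_{k}\|f_{k}\|_{\tau^{2},\tau}^{2}\Big)^{1/2}\lesssim1.
\]
Each remaining pair satisfies $\rho_{k,l}\leq N_{k,l}2^{-k/2}$. We apply Lemma \ref{lem:volume} to it separately, with $\rho=\rho_{k,l}$ and $R=L=\tau$, and find
\[
\|g_{k,l}\|_{\HF{1}}\lesssim(N_{k,l}2^{-k/2}\tau)^{n/2}N_{k,l}^{-n/2}\tau^{-n}=(2^{k}\tau^{2})^{-n/4}.
\]
These bounds have a bounded sum over $2^{k}\tau^{2}\gtrsim1$ and $|k-l|\leq5$. This settles $p=1$.

For $p=2$ use \eqref{eq:L2}. For $1<p<2$, let $T_{z}$ be obtained from $T$ by multiplying $b_{k,l}$ by $N_{k,l}^{\kappa(p)-nz/2}$. Since $\Lambda$ is finite, this family is entire, and bounded on the strip $0\leq\operatorname{Re}z\leq1$. It has norm $O(1)$ on $L^{2}$ for $\operatorname{Re}z=0$, and on $\HF{1}$ for $\operatorname{Re}z=1$. As $T_{2/p-1}=T$, complex interpolation gives the result. For $p>2$, note that $T^{*}$ satisfies the same hypotheses and that $\kappa(p')=\kappa(p)$.
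\end{proof}

The second proposition requires no information on the Fourier support of $b_{k,l}$. For $k,l\geq0$, set
\[
e(k,l):=\begin{cases}
\frac n2k&\text{if }l\geq k,\\[2pt]
\frac{2n-3}{2}k+\frac{3-n}{2}l&\text{if }k/2\leq l\leq k,\\[2pt]
\frac{n-1}{2}(k+l)&\text{if }l\leq k/2.
\end{cases}
\]
The formulas agree where the cases overlap.

\begin{proposition}\label{prop:off}
Let $p\in[1,2]$, and let $T$ be as in \eqref{eq:model} with
\[
\|b_{k,l}\|_{L^{\infty}}\leq2^{-(\frac1p-\frac12)e(k,l)}\qquad((k,l)\in\Lambda).
\]
Suppose that distinct elements of $\Lambda$ have distinct first coordinates and, if $p>1$, also distinct second coordinates. Then $\|Tf\|_{\HF{p}}\lesssim\|f\|_{\HF{p}}$.
\end{proposition}
\begin{proof}
By \eqref{eq:L2} and interpolation as in the previous proof, we may assume that $p=1$. Let $f$ be a molecule of size $\tau$, let $f_{k}:=\chi_{k}(D)f$ with $2^{k}\tau^{2}\gtrsim1$, and let $g:=\wt\chi_{l}(D)(bf_{k})$ with $\|b\|_{L^{\infty}}\leq1$. We will show that
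\begin{equation}\label{eq:single}
\|g\|_{\HF{1}}\lesssim2^{e(k,l)/2}(2^{k}\tau^{2})^{-\frac{n-1}{4}}.
\end{equation}
Each $k$ occurs at most once in $\Lambda$, so the proposition then follows by summing a geometric series.

If $l\geq k$, then Lemma \ref{lem:volume} with $\rho=1$ and $R=L=\tau$, together with \eqref{eq:cutoff} and \eqref{eq:pieces}, gives
\[
\|g\|_{\HF{1}}\lesssim\tau^{n/2}\|f_{k}\|_{\tau^{2},\tau}\lesssim\tau^{-n/2}=2^{kn/4}(2^{k}\tau^{2})^{-n/4}.
\]
If $l\leq k/2$, then \eqref{eq:LP}, \eqref{eq:kernel} and Cauchy--Schwarz give
\[
\|g\|_{\HF{1}}\lesssim2^{l\frac{n-1}{4}}\|f_{k}\|_{L^{1}}\lesssim2^{l\frac{n-1}{4}}\tau^{\frac{n+1}{2}}\tau^{-n}=2^{(k+l)\frac{n-1}{4}}(2^{k}\tau^{2})^{-\frac{n-1}{4}}.
\]
In both cases \eqref{eq:single} follows.

Now let $k/2\leq l\leq k$. Put $R:=2^{-k/2}$, so that $2^{-l}\leq R\leq2^{-l/2}$ and $R\lesssim\tau$. Divide $\Rn$ into a grid of cubes $Q=I\times Q'$ of side $R$, with centers $x_{Q}$, and write $g=\sum_{Q}g_{Q}$ for $g_{Q}:=\wt\chi_{l}(D)(\mathbf{1}_{Q}bf_{k})$. For $y\in Q$ one has $\lb(x-x_{Q})/R\rb\lesssim\lb2^{l}(x-y)\rb$. Hence
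\[
\|g_{Q}(\cdot+x_{Q})\|_{R,R}\lesssim\big\|\big(2^{ln}\lb2^{l}\cdot\rb^{-2n}\big)*(\mathbf{1}_{Q}|f_{k}|)\big\|_{L^{2}}\lesssim2^{l/2}\int_{I}\|f_{k}(y_{1},\cdot)\|_{L^{2}(Q')}\ud y_{1}.
\]
The last step uses Minkowski's inequality in $y_{1}$, Young's inequality in $x'$, and the fact that the kernel has norm $O(2^{l/2})$ in $L^{2}_{x_{1}}L^{1}_{x'}$. Since $R\lesssim\tau$, the weight that defines $\|\cdot\|_{\tau^{2},\tau}$ is comparable to a constant on each set $\{y_{1}\}\times Q'$. So Cauchy--Schwarz yields
\[
\sum_{Q'}\int_{\R}\|f_{k}(y_{1},\cdot)\|_{L^{2}(Q')}\ud y_{1}\lesssim\big(R^{-(n-1)}\tau^{n+1}\big)^{1/2}\|f_{k}\|_{\tau^{2},\tau}\lesssim(R\tau)^{-\frac{n-1}{2}}.
\]
Finally, apply Lemma \ref{lem:volume} to each $g_{Q}(\cdot+x_{Q})$, with $\rho=1$ and $L=2^{-l/2}$, and sum over $Q$:
\[
\|g\|_{\HF{1}}\lesssim\big(R\,2^{-l\frac{n-1}{2}}\big)^{1/2}2^{l/2}(R\tau)^{-\frac{n-1}{2}}=2^{\frac{2n-3}{4}k+\frac{3-n}{4}l}(2^{k}\tau^{2})^{-\frac{n-1}{4}}.
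\]
This is \eqref{eq:single}.
\end{proof}

\section{Sufficient conditions}\label{sec:suff}

For the rest of the article, let $r>0$, $\delta\in[0,1)$, $p\in[1,\infty]$ and $m,s,t\in\R$. To treat $p\leq2$ and $p>2$ at the same time, we put $q:=\min(p,p')$, $\delta_{*}:=\max(\delta,\frac12)$ and
\[
(u,v):=\begin{cases}(s-\delta r,\,-t)&\text{if }p\leq2,\\(-t,\,s-\delta r)&\text{if }p>2.\end{cases}
\]
Note that $s(q)=s(p)$, $\kappa(q)=\kappa(p)$ and $u+v=s-t-\delta r$. Boundedness is governed by the five numbers
\begin{align*}
A_{0}&:=s-t-(\delta_{*}-\tfrac12)\kappa(p),&A_{1}&:=s-t+(1-\delta)r-\tfrac12\kappa(p),\\
A_{2}&:=2u+v+2r-3s(p),&A_{3}&:=u+r-s(p),\qquad A_{4}:=v+r,
\end{align*}
through the following conditions:
\begin{enumerate}
\item[(C1)] $A_{0},A_{1},A_{2},A_{3}\geq0$ and $A_{4}>0$;
\item[(C2)] if $\delta\geq\frac12$, then $A_{0}+A_{1}>0$;
\item[(C3)] if $A_{3}=0$, then $p\in\{1,\infty\}$ and $A_{2}>0$.
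\end{enumerate}

\begin{theorem}\label{thm:suff}
Suppose that \textup{(C1)--(C3)} hold and that $(A_{1},A_{2})\neq(0,0)$. Then
\begin{equation}\label{eq:main}
a(x,D):\HF{s+m,p}(\Rn)\to\HF{t,p}(\Rn)
\end{equation}
is bounded for every $a\in C^{r}_{*}S^{m}_{1,\delta}$, with norm controlled by finitely many seminorms of $a$.
\end{theorem}
\begin{proof}
Multiplying $a$ by $\lb\eta\rb^{-m}$ reduces matters to $m=0$.

\subsubsection*{Reduction to model operators}
By Lemmas \ref{lem:elementary} and \ref{lem:basic}\eqref{it:Fatou}, we may assume that $a$ has the form \eqref{eq:elementary}. Up to constant factors, the families $(2^{sk}\lb\xi\rb^{-s}\chi_{k})_{k}$ and $(2^{-tl}\lb\xi\rb^{t}\psi_{l})_{l}$ are admissible. Call them $(\chi_{k})_{k}$ and $(\wt\chi_{l})_{l}$ from now on. For $f\in\Sw$, the distribution $\lb D\rb^{t}a(x,D)\lb D\rb^{-s}f$ is then a constant multiple of the limit in $\Sw'$, as $K\to\infty$, of
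\begin{equation}\label{eq:truncated}
\sum_{k,l\leq K}2^{tl-sk}\wt\chi_{l}(D)\big(a_{k}\,\chi_{k}(D)f\big).
\end{equation}
By Lemma \ref{lem:basic}\eqref{it:Fatou}, it suffices to bound \eqref{eq:truncated} on $\HF{p}$, uniformly in $K$. Recall that
\begin{equation}\label{eq:akj}
\|\psi_{j}(D)a_{k}\|_{L^{\infty}}\leq2^{(\delta k-j)r}.
\end{equation}

\subsubsection*{Comparable frequencies}
Consider the terms with $|k-l|\leq5$. The functions $\psi_{j}(D)a_{k}$ with $j>k+8$ do not contribute to them, by Fourier support. With $j_{k}:=\lceil\delta_{*}k\rceil$, we may therefore replace $a_{k}$ by
\[
\psi_{0}(2^{-j_{k}}D)a_{k}+\sum_{j_{k}<j\leq k+8}\psi_{j}(D)a_{k}.
\]
The first function is uniformly bounded, and its frequencies are at most $2^{j_{k}}$. For $N_{k,l}:=2^{j_{k}-k/2}$ one has $2^{tl-sk}N_{k,l}^{\kappa(p)}\lesssim2^{-A_{0}k}\leq1$. So Proposition \ref{prop:diag} bounds its contribution.

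For $\psi_{j}(D)a_{k}$ we take $N_{k,l}:=2^{j-k/2}$. By \eqref{eq:akj},
\[
2^{tl-sk}\|\psi_{j}(D)a_{k}\|_{L^{\infty}}N_{k,l}^{\kappa(p)}\lesssim2^{E(k,j)},
\]
where
\begin{equation}\label{eq:E}
\begin{aligned}
E(k,j)&:=-(u+v)k-rj+\kappa(p)(j-\tfrac k2)\\
&\phantom{:}=-\frac{A_{0}+(\delta_{*}-\delta)r}{1-\delta_{*}}(k-j)-\frac{A_{1}}{1-\delta_{*}}(j-\delta_{*}k).
\end{aligned}
\end{equation}
By (C1) and (C2), both fractions are non-negative and at least one is positive. If the second is positive, group the terms according to the value of $i:=j-j_{k}$. Otherwise, group them according to $i:=k+8-j$. For fixed $i\geq0$ there is at most one $j$ for each $k$, and $E(k,j)\leq-ci+O(1)$ for some $c>0$. By Proposition \ref{prop:diag}, the $i$-th group has norm $O(2^{-ci})$, and we can sum over $i$.

\subsubsection*{Separated frequencies}
If $|k-l|\geq6$, then the distance between $U_{k}$ and $U_{l}$ exceeds $2^{\max(k,l)-4}$. So in these terms we may replace $2^{tl-sk}a_{k}$ by
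\[
b_{k,l}:=2^{tl-sk}\sum_{j\geq\max(k,l)-3}\psi_{j}(D)a_{k},\qquad\|b_{k,l}\|_{L^{\infty}}\lesssim2^{tl-(s-\delta r)k-r\max(k,l)}.
\]
If $p>2$, we pass to the adjoint and interchange the names of $k$ and $l$. In either case it remains to bound, on $\HF{q}$, an operator of the form \eqref{eq:model} with
\[
\|b_{k,l}\|_{L^{\infty}}\lesssim2^{-uk-vl-r\max(k,l)}=2^{-F(k,l)}2^{-(\frac1q-\frac12)e(k,l)}.
\]
The function $F$ defined by this identity is linear on each of the three sectors in the definition of $e$. Its values at $(0,1)$, $(1,1)$, $(2,1)$ and $(1,0)$ are $A_{4}$, $A_{1}$, $A_{2}$ and $A_{3}$. Hence
\[
F(k,l)=\begin{cases}
A_{1}k+A_{4}(l-k)&\text{if }l\geq k,\\
A_{1}(2l-k)+A_{2}(k-l)&\text{if }k/2\leq l<k,\\
A_{2}l+A_{3}(k-2l)&\text{if }l<k/2.
\end{cases}
\]
In each sector we group the terms according to an integer $i\geq0$ such that $F(k,l)\geq ci$ for some $c>0$.
\begin{itemize}
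\item In the first sector we take $i=l-k$.
\item In the second we take $i=k-l$ if $A_{2}>0$. Otherwise $A_{1}>0$ by assumption, and we take $i=2l-k$.
\item In the third we take $i=k-2l$ if $A_{3}>0$. Otherwise $q=1$ and $A_{2}>0$ by (C3), and we take $i=l$.
\end{itemize}
Within a group, $k$ always determines $l$. Also $l$ determines $k$, except in the very last case, where $q=1$. By Proposition \ref{prop:off}, the $i$-th group has norm $O(2^{-ci})$ on $\HF{q}$. Summation over $i$ finishes the proof.
\end{proof}

\begin{remark}\label{rem:infty}
For $p=\infty$, the proof bounds the adjoints of the operators \eqref{eq:truncated} on $\HF{1}$. By Lemma \ref{lem:basic}\eqref{it:Fatou}, the formal adjoint of $a(x,D)$ thus maps $\HF{-t,1}$ to $\HF{-s-m,1}$. It follows that $a(x,D)$ has a bounded and weak-star continuous extension to all of $\HF{s+m,\infty}$.
\end{remark}

\section{Necessary conditions}\label{sec:nec}

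We keep the notation of Section \ref{sec:suff}, and we prove the following converse.

\begin{theorem}\label{thm:nec}
If \eqref{eq:main} is bounded for every $a\in C^{r}_{*}S^{m}_{1,\delta}$, then \textup{(C1)--(C3)} hold. For $m=\delta=0$, it is enough to assume boundedness for the multiplication operators, $a\in C^{r}_{*}(\Rn)$.
\end{theorem}

The examples use a standard randomization.

\begin{lemma}\label{lem:random}
Let $q\in[1,2]$ and $\sigma\in\R$. Let $\sum_{z}h_{z}$ be a series of nonzero functions that converges absolutely in $\Sw$, with all $\wh h_{z}$ supported in one compact subset of $\{|\xi|\geq1\}$. Suppose that
\[
G(x,\w):=\Big(\sum_{z}\sum_{l}4^{l\sigma}|\theta_{l,\w}(D)h_{z}(x)|^{2}\Big)^{1/2}\leq B
\]
for all $x$ and $\w$. Then there are signs $\veps_{z}$ such that
\[
\Big\|\sum_{z}\veps_{z}h_{z}\Big\|_{\HF{\sigma,q}}^{q}\gtrsim B^{q-2}\sum_{z}\|h_{z}\|_{W^{\sigma,2}}^{2}.
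\]
\end{lemma}
\begin{proof}
Choose the signs independently at random. By \eqref{eq:LP} and Khintchine's inequality in $\ell^{2}$, the expectation of the left-hand side is at least a multiple of $\iint G^{q}\geq B^{q-2}\iint G^{2}$. By Plancherel's theorem and \eqref{eq:lower}, $\iint G^{2}\eqsim\sum_{z}\|h_{z}\|_{W^{\sigma,2}}^{2}$.
\end{proof}

Fix $\phi\in\Sw(\Rn)$ with $\int\phi=1$ and $\supp\wh\phi\subseteq\{|\xi|\leq\frac{1}{100}\}$. For $d\in\{n-1,n\}$, fix $\gamma_{d}\in\Sw(\R^{d})$ with $\|\gamma_{d}\|_{L^{2}}=1$ and $\supp\wh\gamma_{d}\subseteq\{1\leq|\xi|\leq2\}$. Then
\begin{equation}\label{eq:partition}
\sum_{z\in\Z^{d}}|\gamma_{d}(y-z)|\lesssim1\qquad\text{and}\qquad\sum_{z\in\Z^{d}}|\gamma_{d}(y-z)|^{2}=1\qquad(y\in\R^{d}).
\end{equation}
The identity follows from Poisson summation, since $|\gamma_{d}|^{2}$ has frequencies at most $4<2\pi$. The inequality and Cauchy--Schwarz imply that
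\begin{equation}\label{eq:Bessel}
\sum_{z\in\Z^{d}}\Big|\int_{\R^{d}}H(y)\gamma_{d}(\mu y-z)\ud y\Big|^{2}\lesssim\mu^{-d}\|H\|_{L^{2}}^{2}\qquad(H\in L^{2}(\R^{d}),\ \mu>0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
We may assume that $m=0$. Throughout, $\lambda=2^{k}$ with $k$ large, and $J$ is the set of multiples of $10$ in $[\delta_{*}k+10,k-10]$. Since $\delta<1$, we have $|J|\eqsim k$.

\subsubsection*{Reduction to products}
We first show that
\begin{equation}\label{eq:product}
\|bf\|_{\HF{-v,q}}\lesssim\|b\|_{C^{r}_{*}}\|f\|_{\HF{u,q}},
\end{equation}
uniformly in $\lambda$, for all $f\in\Sw$ and $b\in C^{r}_{*}$ with
\[
\supp\wh f\subseteq\{|\xi|\leq2\lambda\}\qquad\text{and}\qquad\supp\wh b\subseteq\{\lambda^{\delta}\leq|\xi|\leq2\lambda\}.
\]
All the examples below satisfy these support conditions.

Consider the continuous functionals $a\mapsto\lb a(x,D)f,g\rb$ on $C^{r}_{*}S^{0}_{1,\delta}$, for Schwartz functions $f$ and $g$ in the unit balls of $\HF{s,p}$ and $\HF{-t,p'}$. They are pointwise bounded, so by the Banach--Steinhaus theorem they are uniformly bounded on bounded sets. For $b$ as above one has $\|b\|_{L^{\infty}}\lesssim\lambda^{-\delta r}\|b\|_{C^{r}_{*}}$. Hence each seminorm of $b(x)\lb\eta\rb^{\delta r}\Phi(\eta/(8\lambda))$ is $O(\|b\|_{C^{r}_{*}})$. Applying the operator with this symbol to $\lb D\rb^{-\delta r}f$, we find
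\[
|\lb bf,g\rb|\lesssim\|b\|_{C^{r}_{*}}\|f\|_{\HF{s-\delta r,p}}\|g\|_{\HF{-t,p'}}
\]
for all $f,g\in\Sw$ with frequencies at most $16\lambda$. Under the weaker hypothesis for $\delta=0$, the same follows from the Banach--Steinhaus theorem on $C^{r}_{*}$. If $p>2$, we interchange $f$ and $g$ and replace $b$ by $\overline b$. Now Lemma \ref{lem:basic}\eqref{it:norming}, applied to $bf\in\Sw$, gives \eqref{eq:product}.

\subsubsection*{The conditions on $A_{0}$ and $A_{1}$}
Consider the wave packet
\begin{equation}\label{eq:packet}
f(x):=e^{i\lambda x_{1}}\phi(\lambda x_{1},\lambda^{1/2}x'),\qquad\|f\|_{\HF{u,q}}^{q}\lesssim\lambda^{q(u-s(p))-\frac{n+1}{2}},
\end{equation}
where the bound comes from Lemma \ref{lem:basic}\eqref{it:Knapp}. Fix $j\in J$, put $\mu:=2^{j}$ and $N:=\mu\lambda^{-1/2}$, and let $h_{z}(x):=\gamma_{n-1}(\mu x'-z)f(x)$ for $z\in\Z^{n-1}$. On $\supp\wh h_{z}$ one has $|\xi_{1}-\lambda|\leq\lambda/100$ and $0.99\mu\leq|\xi'|\leq2.01\mu$. Since $2^{10}\lambda^{1/2}\leq\mu\leq2^{-10}\lambda$, it follows that $\theta_{l,\w}(D)h_{z}=0$ unless $|l-k|\leq3$ and
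\begin{equation}\label{eq:directions}
\tfrac12\mu/\lambda\leq|\w'|\leq4\mu/\lambda.
\end{equation}
For such $l$ and $\w$, and for $x\in\Rn$, put $H(y'):=\int_{\R}K_{l,\w}(x-y)f(y)\ud y_{1}$. We have
\[
\lb\lambda\w\cdot(x-y)\rb^{-1}\lesssim\lb\lambda y_{1}\rb\,\lb\lambda(\w\cdot x-\w'\cdot y')\rb^{-1}.
\]
So \eqref{eq:kernel} and the rapid decay of $\phi$ give
\[
|H(y')|\lesssim\lambda^{\frac{3n+1}{4}-1}\lb\lambda(\w\cdot x-\w'\cdot y')\rb^{-1}\lb\lambda^{1/2}y'\rb^{-n}.
\]
We integrate the square of this first in the direction of $\w'$, using that $\lambda|\w'|\eqsim\mu$, and then in the other $n-2$ directions. The result is
\[
\|H\|_{L^{2}}^{2}\lesssim\lambda^{\frac{3(n-1)}{2}}\mu^{-1}\lambda^{-\frac{n-2}{2}}=\lambda^{n-\frac12}\mu^{-1}.
\]
Hence, by \eqref{eq:Bessel},
\[
\sum_{z}|\theta_{l,\w}(D)h_{z}(x)|^{2}\lesssim\lambda^{n-\frac12}\mu^{-n}=\lambda^{\frac{n-1}{2}}N^{-n}.
\]
So Lemma \ref{lem:random} applies with $\sigma=-v$ and $B\eqsim\lambda^{-v+(n-1)/4}N^{-n/2}$. By \eqref{eq:partition}, $\sum_{z}\|h_{z}\|_{W^{-v,2}}^{2}\eqsim\lambda^{-2v-(n+1)/2}$. We obtain a function $b_{j}(x)=\sum_{z}\veps_{z}\gamma_{n-1}(\mu x'-z)$ with $\|b_{j}\|_{L^{\infty}}\lesssim1$, with frequencies between $2^{j}$ and $2^{j+1}$, and with
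\[
\|b_{j}f\|_{\HF{-v,q}}^{q}\gtrsim N^{q\kappa(p)}\lambda^{-q(v+s(p))-\frac{n+1}{2}}.
\]

Now let $b:=\sum_{j\in J}2^{-jr}b_{j}$, so that $\|b\|_{C^{r}_{*}}\lesssim1$. The sets of directions \eqref{eq:directions} are disjoint for different $j\in J$. Hence \eqref{eq:LP} shows that
\[
\|bf\|_{\HF{-v,q}}^{q}\eqsim\sum_{j\in J}2^{-jrq}\|b_{j}f\|_{\HF{-v,q}}^{q}.
\]
With $E$ as in \eqref{eq:E}, we conclude from \eqref{eq:product} and \eqref{eq:packet} that
\[
\sum_{j\in J}2^{qE(k,j)}\lesssim1.
\]
Let $k\to\infty$. The largest element of $J$ shows that $A_{1}\geq0$, and the smallest shows that $A_{0}+(\delta_{*}-\delta)r\geq0$. These two numbers cannot both vanish, because the sum would then equal $|J|$. For $\delta\geq\frac12$ this proves $A_{0}\geq0$ and (C2). For $\delta<\frac12$ one has $A_{0}=s-t$, and $A_{0}\geq0$ follows by applying the operator with symbol $a=1$ to functions of frequency $\lambda\to\infty$.

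\subsubsection*{The condition on $A_{2}$}
Let $\mu:=\lambda^{1/2}$, $h:=\gamma_{n}(\mu\,\cdot)$, $f:=e^{i\lambda x_{1}}h$ and $b:=e^{-i\lambda x_{1}}$. Then $bf=h$ and $\|b\|_{C^{r}_{*}}\lesssim\lambda^{r}$, while $\|f\|_{\HF{u,q}}\lesssim\lambda^{u-s(p)}\mu^{-n/q}$ by Lemma \ref{lem:basic}\eqref{it:Knapp}. The function $\theta_{l,\w}(D)h$ vanishes unless $2^{l}\eqsim\mu$, and it is bounded by $\|K_{l,\w}\|_{L^{\infty}}\|h\|_{L^{1}}\lesssim\mu^{-(n-1)/4}$. Lemma \ref{lem:random}, for the single function $h$, gives $\|h\|_{\HF{-v,q}}\gtrsim\mu^{-v+s(p)-n/q}$. By \eqref{eq:product},
\[
\mu^{-v+s(p)}\lesssim\mu^{2(r+u-s(p))},
\]
so $A_{2}\geq0$.

\subsubsection*{The conditions on $A_{3}$}
Let
\[
b:=\sum_{j\in J}2^{-jr}e^{-i2^{j}x_{1}}\qquad\text{and}\qquad f:=\sum_{j\in J}2^{j(s(p)-u)}e^{i2^{j}x_{1}}\phi.
\]
Then $\|b\|_{C^{r}_{*}}\lesssim1$, and $\|f\|_{\HF{u,q}}\lesssim|J|^{1/q}$ by Lemma \ref{lem:basic}\eqref{it:Knapp}. Moreover, $\Phi(D)(bf)=\sum_{j\in J}2^{-jA_{3}}\phi$. By \eqref{eq:LP} and \eqref{eq:product},
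\[
\sum_{j\in J}2^{-jA_{3}}\lesssim|J|^{1/q}.
\]
Hence $A_{3}\geq0$, and $A_{3}=0$ is possible only if $q=1$.

To finish the proof of (C3), suppose that $q=1$ and $A_{2}=A_{3}=0$. Then $v=s(1)=\frac{n-1}{4}$. Apply \eqref{eq:product} to the packet \eqref{eq:packet} and to $b:=e^{-i\lambda x_{1}}$. This shows that the functions $\lambda^{(n+1)/2}\phi(\lambda x_{1},\lambda^{1/2}x')$ are bounded in $\HF{-s(1),1}$. They converge in $\Sw'$ to the Dirac mass, which therefore belongs to this space, by Lemma \ref{lem:basic}\eqref{it:Fatou}. So for almost every $\w$, the function $\lb\xi\rb^{-(n-1)/4}\ph_{\w}(\xi)$ is the Fourier transform of an element of $\HT^{1}\subseteq L^{1}$. But by \eqref{eq:lower} it does not tend to zero along the ray through $\w$. This contradicts the Riemann--Lebesgue lemma.

\subsubsection*{The condition on $A_{4}$}
Suppose that $A_{4}\leq0$. Then $-v\geq r$, so \eqref{eq:product} holds with $\HF{r,q}$ on the left. For $j\in J$ and $z\in\Z^{n}$, put $h_{j,z}(x):=2^{-jr}\gamma_{n}(2^{j}x-z)\phi(x)$. By \eqref{eq:partition}, $\sum_{j,z}\|h_{j,z}\|_{W^{r,2}}^{2}\eqsim|J|$. By \eqref{eq:Bessel},
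\[
\sum_{j,z}\sum_{l}4^{lr}|\theta_{l,\w}(D)h_{j,z}(x)|^{2}\lesssim\sum_{j\in J}\sum_{|l-j|\leq4}2^{-jn}\|K_{l,\w}\|_{L^{2}}^{2}\lesssim|J|.
\]
Lemma \ref{lem:random} provides signs such that $b(x):=\sum_{j,z}\veps_{j,z}2^{-jr}\gamma_{n}(2^{j}x-z)$ satisfies $\|b\phi\|_{\HF{r,q}}\gtrsim|J|^{1/2}$. Since $\|b\|_{C^{r}_{*}}\lesssim1$, this contradicts \eqref{eq:product} for $f=\phi$ and $k\to\infty$. Hence $A_{4}>0$, and the proof is complete.
\end{proof}

\begin{remark}\label{rem:point}
Theorems \ref{thm:suff} and \ref{thm:nec} leave open only the case $A_{1}=A_{2}=0$. These two equations determine $(s,t)$. If this pair satisfies (C1)--(C3), then we do not decide whether \eqref{eq:main} holds for all $a$. For $n=2$ one has $A_{2}=A_{1}+A_{3}$, so the pair violates (C3) and the characterization is complete.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:intro} and Corollary \ref{cor:intro}]
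Let $\delta=\frac12$, $m=0$ and $t=s$. Then $A_{0}=0$ and $A_{1}=\frac12(r-\kappa(p))$. So (C2) says that $r>\kappa(p)$, which excludes the case in Remark \ref{rem:point}. Thus (C1)--(C3) are necessary and sufficient. One computes that
\[
(A_{2},A_{3},A_{4})=\begin{cases}
\big(s+r-3s(p),\ s+\frac r2-s(p),\ r-s\big)&\text{if }p\leq2,\\[2pt]
\big(\frac{3r}{2}-s-3s(p),\ r-s-s(p),\ s+\frac r2\big)&\text{if }p>2.
\end{cases}
\]
The inequalities $A_{2}\geq0$, $A_{3}>0$ and $A_{4}>0$ are therefore \eqref{eq:range}. In both cases $A_{2}-A_{3}=\frac r2-2s(p)$. So (C3) allows $A_{3}=0$ exactly when $p\in\{1,\infty\}$ and $r>n-1$, and then $A_{4}>0$ is automatic. This proves the theorem.

If $s=0$ and $r>\kappa(p)$, then $r>2s(p)$. Hence $A_{3},A_{4}>0$, and also $A_{2}>0$ if $p\geq2$. For $p<2$, the condition $A_{2}\geq0$ reads $r\geq3s(p)$. This gives the first statement of the corollary, and the second follows by letting $p\downarrow1$.
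\end{proof}

\begin{remark}
For $\delta=\frac12$ and any $r>0$, the infimum of the losses $s-t$ for which \eqref{eq:main} holds for all $a\in C^{r}_{*}S^{m}_{1,1/2}$ is
\[
\max\Big(0,\ \frac{\kappa(p)-r}{2},\ \frac32s(p)-r\Big).
\]
Indeed, the three lower bounds come from $A_{0}\geq0$, $A_{1}\geq0$ and $A_{2}+A_{4}>0$. If $s-t$ exceeds all three, then every $A_{i}$ is positive when $v$ is slightly larger than $-r$. The corresponding quantity in \cite{RozII,LRS} is $\max(0,2s(p)-\frac r2)$.
\end{remark}

\begin{remark}
For wave equations with $C^{1,1}$ coefficients, the remainder in \cite{HR} is estimated using symbols with $r=2$ and $\delta=\frac12$. By Theorem \ref{thm:intro}, these act without loss, for suitable $s$, precisely when $n|\frac1p-\frac12|<2$. The condition in \cite{HR} is $(n-1)|\frac1p-\frac12|<1$. For $n=4$, for instance, the range $\frac65<p<6$ becomes $1<p<\infty$. We do not work out the consequences for well-posedness here.
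\end{remark}

Finally, taking $m=\delta=0$ and $t=s$ in Theorems \ref{thm:suff} and \ref{thm:nec} gives the following result on multiplication operators.

\begin{corollary}\label{cor:mult}
Let $r>0$, $p\in(1,2]$ and $s\in\R$. If multiplication by every $b\in C^{r}_{*}(\Rn)$ is bounded on $\Hps$, then
\[
r\geq\tfrac12\kappa(p),\qquad s\geq3s(p)-2r,\qquad s(p)-r<s<r.
\]
Conversely, these conditions imply boundedness for every $b\in C^{r}_{*}(\Rn)$, provided that at least one of the first two inequalities is strict. For $p\in(2,\infty)$ the same holds with $s$ replaced by $-s$ in the conditions.
\end{corollary}

\end{document}
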